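# A short proof of the Dipierro–Karakhanyan monotonicity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro and Karakhanyan proved a discrete monotonicity formula for planar minimizers of the two-phase $p$-Bernoulli functional. If $p>2$ is close to $2$ and the free boundary is not flat at scale $r$, then the $L^p$ Alt–Caffarelli–Friedman functional satisfies $\varphi(r)\le\varphi(3r)$. We give a direct proof using Fourier series on one circle, two truncations of the minimizer, and the Sobolev inequality. It needs no compactness argument and no regularity theory. It also shows that $\varphi$ is nondecreasing on all of $[r,3r]$, for any non-flatness threshold $h_0$, whenever $0<p-2<c\,h_0^{16}$ with $c$ an absolute constant.

## 1. Introduction

Let $p>2$ and $\Lambda_\pm\ge0$, and let $B_R\subset\mathbb R^2$ be the disc of radius $R$ about the origin. Put
$$J(u)=\int_{B_R}|\nabla u|^p+\Lambda_+\chi_{\{u>0\}}+\Lambda_-\chi_{\{u<0\}}.$$
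We call $u\in W^{1,p}(B_R)$ a *minimizer* if $J(u)\le J(v)$ for every $v\in W^{1,p}(B_R)$ that agrees with $u$ outside a compact subset of $B_R$. Since $p>2$, the function $u$ is continuous. Up to an additive constant, the functional of [DK1] is the case $\Lambda_+=\lambda_+^p-\lambda_-^p$, $\Lambda_-=0$.

We place the free boundary point under study at the origin. With $u^\pm=\max\{\pm u,0\}$, define
$$I_\pm(r)=\int_{B_r}|\nabla u^\pm|^p,\qquad \varphi(r)=\frac{I_+(r)\,I_-(r)}{r^4},$$
$$h(r)=\inf_{|\nu|=1}\ \sup\big\{|x\cdot\nu| : x\in\partial\{u>0\}\cap B_r\big\}.$$
These are the quantities $\varphi_p(r,u,0)$ and $h(0,r)$ of [DK1]. Note that $h(r)\le r$, and that $\varphi$ is locally absolutely continuous on $(0,R]$.

### Known results

For $p=2$, Alt, Caffarelli and Friedman [ACF] proved that $\varphi$ is nondecreasing. Allen, Kriventsov and Neumayer [AKN] proved a sharp stability estimate for that formula.

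The main theorem of Dipierro and Karakhanyan [DK1, Theorem 2.1] gives constants $p_0>2$, $r_0>0$ and $h_0>0$ such that
$$2<p<p_0,\quad r<r_0,\quad h(r)\ge h_0r\qquad\Longrightarrow\qquad\varphi(r)\le\varphi(3r).$$
They deduce that $u$ grows at most linearly at points that are non-flat at all small scales [DK1, Theorem 2.2].

Their proof of the monotonicity is the only one I know of. It argues by compactness as $p\to2$. Strong convergence comes from Gehring's lemma, through a case analysis involving capacity bounds and the one-phase density estimate of [DP]. The limit is identified by the equality case of the Alt–Caffarelli–Friedman theorem and unique continuation. Their proof of linear growth also uses a BMO estimate for $\nabla u$.

Lipschitz continuity of minimizers is known for all $p>1$ and in all dimensions by a different method [DK2], which does not address the monotonicity of $\varphi$. See [FL] for recent Lipschitz estimates for viscosity solutions.

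### Results of this paper

**Theorem 1.** *There is an absolute constant $C_0\ge1$ with the following property. Let $2<p\le3$ and let $u$ be a minimizer in $B_R$. For almost every $s\in(0,R)$ at which $\varphi'(s)<0$, there is a unit vector $\nu$ such that*
$$\{u=0\}\cap B_s\subset\big\{x:|x\cdot\nu|\le C_0(p-2)^{1/16}s\big\}.$$

**Theorem 2.** *Let $h_0\in(0,1]$ be arbitrary and let*
$$2<p<p_0:=2+\Big(\frac{h_0}{3C_0}\Big)^{16}.$$
*Let $u$ be a minimizer in $B_R$ with $0\in\partial\{u>0\}$.*

*(a) If $3r\le R$ and $h(r)\ge h_0r$, then $\varphi$ is nondecreasing on $[r,3r]$. In particular, $\varphi(r)\le\varphi(3r)$.*

*(b) If $3r_0\le R$ and $h(r)\ge h_0r$ for all $r<r_0$, then*
$$|u(x)|\le C_p\big(\Lambda_++\Lambda_-+\varphi(r_0)^{1/2}\big)^{1/p}|x|\qquad\text{for }|x|<r_0/2,$$
*where $C_p$ depends only on $p$.*

Parts (a) and (b) contain Theorems 2.1 and 2.2 of [DK1]. This remains true if "local minimizer" is taken to mean minimality under small perturbations only, as in [AC]. Such a function is a minimizer in every sufficiently small disc, because a competitor that lowers the energy in a small disc is a small perturbation.

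The main novelty is the proof. Beyond basic properties of Sobolev functions, Theorems 1 and 2(a) use only Parseval's identity and two textbook inequalities:

* **Wirtinger:** $\int_0^\omega f^2\le(\omega/\pi)^2\int_0^\omega (f')^2$ for $f\in W_0^{1,2}(0,\omega)$.
* **Sobolev:** $\int\psi^2\le\big(\int|\nabla\psi|\big)^2$ for compactly supported $\psi\in W^{1,1}(\mathbb R^2)$.

The conclusion is also stronger than that of [DK1]. The monotonicity holds on a whole interval of radii, and $p_0-2$ is an explicit power of $h_0$, independent of $u$, $\Lambda_\pm$ and the scale. The exponent $16$ is not claimed to be optimal.

**Credit for ideas.** Step 1 below adapts the classical planar computation of [ACF]. Rescaling the two phases by different factors is the "anisotropic scaling" of [DK1]; here the factors are chosen to give mean zero on a circle. Lemma 3 combines truncations in the spirit of [AC] with De Giorgi's use of the Sobolev inequality between two levels. The choice of a chord in Step 3 is a variant of the Courant–Lebesgue argument.

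## 2. An enclosed zero costs energy

In the plane, a function can dip to zero near a point at arbitrarily small cost in Dirichlet energy. A minimizer cannot.

**Lemma 3.** *Let $u$ be a minimizer in $B_R$, let $U\Subset B_R$ be open and connected, and let $m>0$. Suppose that $u>2m$ on $\partial U$ and that $u$ vanishes somewhere in $U$. Then*
$$m^2\le 2^p\int_A|\nabla u|^2,\qquad\text{where } A=U\cap\{0<u<m\}.$$

*Proof.* Put
$$Z=U\cap\{u\le0\},\qquad D=\int_{U\cap\{0<u<2m\}}|\nabla u|^p.$$
We have $D>0$, because $\min\{u^+,2m\}$ is not constant on $U$. We use two competitors. Both differ from $u$ only in the compact set $U\cap\{u\le2m\}$.

First replace $u$ by $\max\{u,2m\}$ in $U$. The gradient term of $J$ drops by at least $D$, and the volume terms rise by at most $\Lambda_+|Z|$. Hence
$$0<D\le\Lambda_+|Z|.$$

Next replace $u$ by $2(u-m)^+$ on $U\cap\{0<u<2m\}$. This function matches $u$ at the levels $0$ and $2m$. The gradient term rises by at most $2^pD$, the positive phase loses $A$, and the negative phase is unchanged. Hence
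$$\Lambda_+|A|\le2^pD.$$

Together these give $|Z|>0$ and $|A|\le2^p|Z|$. The Sobolev inequality for $\psi=(m-u^+)^+\chi_U$ now yields
$$m^2|Z|\le\int\psi^2\le\Big(\int_A|\nabla u|\Big)^2\le|A|\int_A|\nabla u|^2\le2^p|Z|\int_A|\nabla u|^2.$$
Divide by $|Z|$. ∎

## 3. Proof of Theorem 1

Write $\varepsilon=p-2\in(0,1]$ and $\delta=\varepsilon^{1/4}$. The letter $C$ denotes absolute constants. Subscripts $r$ and $\theta$ denote derivatives in polar coordinates.

### Preliminaries

If $\zeta$ is Lipschitz with compact support and $|t|$ is small, then $u+t\zeta u^\pm$ has the same sign as $u$ everywhere. Differentiating $J$ at $t=0$ therefore gives
$$\int|\nabla u^\pm|^{p-2}\nabla u^\pm\cdot\nabla(\zeta u^\pm)=0.$$
Take $\zeta=\min\{1,(s-|x|)^+/\tau\}$ and let $\tau\to0$. By Lebesgue's differentiation theorem, for almost every $s$,
$$I_\pm(s)=\int_{\partial B_s}|\nabla u^\pm|^{\varepsilon}\,u^\pm u^\pm_r,\qquad I_\pm'(s)=\int_{\partial B_s}|\nabla u^\pm|^p<\infty.\tag{1}$$
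Also, for almost every $s$, the functions $u^\pm$ are absolutely continuous on $\partial B_s$ with angular derivatives $u^\pm_\theta$, and $\nabla u^\pm=0$ almost everywhere on $\partial B_s\cap\{u^\pm=0\}$.

Fix such an $s$ with $\varphi'(s)<0$. Replacing $u$ by the minimizer $u(sx)/s$, we may assume $s=1$. Write $B=B_1$ and $S=\partial B$.

Since $\varphi\ge0$ and $\varphi'(1)<0$, we have $\varphi(1)>0$. By (1), $u$ takes both signs on $S$, and $I'_\pm(1)>0$. In particular, $u$ has a zero on $S$. Setting $E_\pm=2I_\pm(1)/I_\pm'(1)$, we can write $\varphi'(1)<0$ as
$$\frac1{E_+}+\frac1{E_-}<2.\tag{2}$$

For functions on $S$, put $\|f\|^2=\frac1\pi\int_Sf^2$. Call $w=\alpha u^+-\beta u^-$, with $\alpha,\beta\ge0$, *normalized* if $\int_S|\nabla w|^p=2\pi$. For normalized $w$, the energy
$$E(w):=\frac1\pi\int_B|\nabla w|^p=\frac{\alpha^pI_+'(1)}{2\pi}\,E_++\frac{\beta^pI_-'(1)}{2\pi}\,E_-$$
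is a convex combination of $E_+$ and $E_-$. Hölder's inequality, and the fact that $w$ has a zero on $S$, give
$$\|w_r\|^2+\|w_\theta\|^2\le2,\qquad\max_S|w|\le\frac12\int_S|w_\theta|\le\pi.\tag{3}$$
By (1), (3) and the inequality $t^\varepsilon\le1+\varepsilon t$ for $t\ge0$,
$$E(w)=\frac1\pi\int_S|\nabla w|^\varepsilon\,w\,w_r\le\|w\|\,\|w_r\|+2\pi\varepsilon.\tag{4}$$

### Step 1. Both $E_+$ and $E_-$ are close to 1

Let $\omega_\pm$ be the length of $S\cap\{u^\pm>0\}$, so that $\omega_++\omega_-\le2\pi$. Let $w$ be the normalized multiple of $\pm u^\pm$. Wirtinger's inequality on each arc of $S\cap\{u^\pm>0\}$ gives $\|w\|\le(\omega_\pm/\pi)\|w_\theta\|$. By (3), $\|w_\theta\|\,\|w_r\|\le1$. So (4) gives
$$E_\pm\le\frac{\omega_\pm}{\pi}+2\pi\varepsilon,\qquad\text{and hence}\qquad E_++E_-\le2+4\pi\varepsilon.$$
Adding (2) and subtracting $4$, we get
$$\frac{(E_+-1)^2}{E_+}+\frac{(E_--1)^2}{E_-}\le4\pi\varepsilon.$$
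As $E_\pm\le C$, it follows that $|E_\pm-1|\le C\delta^2$. Therefore
$$|E(w)-1|\le C\delta^2\qquad\text{for every normalized }w.\tag{5}$$

### Step 2. The combination with mean zero is almost linear

Since $u$ takes both signs on $S$, we can choose $\alpha,\beta>0$ so that $w=\alpha u^+-\beta u^-$ is normalized and $\int_Sw=0$. Fix this $w$. It has the same zeros as $u$.

On $S$, write $w=a\cdot x+f$, where $a=\frac1\pi\int_Sw\,x\in\mathbb R^2$ and $f$ has only Fourier modes of order at least $2$. By Parseval's identity,
$$\|w\|^2=|a|^2+\|f\|^2,\qquad\|w_\theta\|^2-\|w\|^2=\|f_\theta\|^2-\|f\|^2\ge\tfrac34\|f_\theta\|^2.$$
Using (3), (4) and (5), we obtain
$$\begin{aligned}\big(\|w_r\|-\|w\|\big)^2+\tfrac34\|f_\theta\|^2&\le\|w_r\|^2+\|w_\theta\|^2-2\|w\|\,\|w_r\|\\&\le2-2E(w)+4\pi\varepsilon\le C\delta^2.\end{aligned}$$
Thus $\|w_r\|\le\|w\|+C\delta$. Since $f$ has mean zero, also $\max_S|f|\le C\delta$. Returning to (4) and (5), and recalling that $\|w\|\le C$, we find
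$$1\le\|w\|^2+C\delta\le|a|^2+C\delta.$$

The divergence theorem gives $\int_B\nabla w=\int_Sw\,x=\pi a$. Hence, by Hölder's inequality and (5),
$$|a|^2+\frac1\pi\int_B|\nabla w-a|^2=\frac1\pi\int_B|\nabla w|^2\le E(w)^{2/p}\le1+C\delta^2.$$
The last two displays show that $\big||a|-1\big|\le C\delta$ and $\int_B|\nabla w-a|^2\le C\delta$. Rotate coordinates so that $a=(0,|a|)$. Then $g=w-x_2$ satisfies
$$\max_S|g|\le C\delta,\qquad\int_B|\nabla g|^2\le C\delta.\tag{6}$$

### Step 3. The zeros lie in a thin strip

Let $y\in B$ be a zero of $w$. We must show that $|y_2|\le C\delta^{1/4}$, since $\delta^{1/4}=(p-2)^{1/16}$. We may assume $y_2>0$. Indeed, passing to $-u(-x)$ and $-w(-x)$ preserves (6) and merely exchanges $\Lambda_+$ and $\Lambda_-$.

Write $y_2=4m$, so that $0<m<1$. Our goal is
$$m^4\le C\delta.\tag{7}$$

For $|t|<1$, let $M(t)$ be the maximum of $|g|$ on the chord $L_t=\overline B\cap\{x_2=t\}$. For almost every $t$,
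$$M(t)\le\max_S|g|+\int_{L_t}|\nabla g|.$$
So (6) gives $\int_{-1}^1M(t)^2\,dt\le C\delta$, and the set $T=\{t:M(t)\ge m\}$ satisfies
$$|T|\le C\delta/m^2.$$

If $|T|\ge m$ or $\max_S|g|\ge m$, then (7) already follows. Otherwise, choose $t\in(3m,4m)\setminus T$ and let $U=B\cap\{x_2>t\}$. Then $y\in U$. On $\partial U$ we have $x_2>3m$ and $|g|<m$, so $w>2m$ there.

Let $A=U\cap\{0<w<m\}$. On $A$ we have $|g|>m$, so $A$ is covered by the chords with heights in $T$. Hence $|A|\le2|T|$.

Apply Lemma 3 to $u$, with $m/\alpha$ in place of $m$. Since $w^+=\alpha u^+$ and $p\le3$, it gives
$$m^2\le8\int_A|\nabla w|^2\le16\int_B|\nabla g|^2+16|A|\le C\delta/m^2.$$
This is (7), and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

**(a)** Suppose that $\varphi'<0$ on a subset of $(r,3r)$ of positive measure. Since $\partial\{u>0\}\cap B_r\subset\{u=0\}\cap B_s$ for $s>r$, Theorem 1 gives
$$h(r)\le3C_0(p-2)^{1/16}r<h_0r,$$
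a contradiction. So $\varphi'\ge0$ almost everywhere in $(r,3r)$. Being absolutely continuous, $\varphi$ is nondecreasing on $[r,3r]$. ∎

**(b)** By (a), $\varphi(r)\le\varphi(r_0)$ for $r\le r_0$. It therefore suffices to prove that, for every $r<R$,
$$\sup_{B_{r/2}}|u|\le C_pKr,\qquad K=\big(\Lambda_++\Lambda_-+\varphi(r)^{1/2}\big)^{1/p}.\tag{8}$$
By scaling, take $r=1$. We use two classical facts:

* **Morrey's inequality:** $\operatorname{osc}_Bf\le C_p\|\nabla f\|_{L^p(B)}$ for $f\in W^{1,p}(B)$.
* **Harnack's inequality** [T]: $\sup_{B_{1/2}}H\le C_pH(0)$ for every nonnegative $p$-harmonic function $H$ in $B$.

As in [DP], let $v$ minimize $\int_B|\nabla v|^p$ over $u+W^{1,p}_0(B)$, so that $v$ is $p$-harmonic. Apply Clarkson's inequality
$$\Big|\frac{\xi-\eta}2\Big|^p+\Big|\frac{\xi+\eta}2\Big|^p\le\frac{|\xi|^p+|\eta|^p}2$$
to $\nabla u$ and $\nabla v$. The minimality of $v$ against $(u+v)/2$, and then of $u$ against $v$, gives
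$$\int_B|\nabla(u-v)|^p\le2^{p-1}\int_B\big(|\nabla u|^p-|\nabla v|^p\big)\le2^{p-1}\pi(\Lambda_++\Lambda_-).$$
By Morrey's inequality, $|u-v|\le C_pK$ in $B$.

One of $I_\pm(1)$ is at most $\varphi(1)^{1/2}$. Replacing $u$ by $-u$ if necessary, assume it is $I_-(1)$. Since $u(0)=0$, Morrey's inequality gives $u\ge-C_pK$ in $B$. Hence, with a larger constant, $v+C_pK\ge0$ in $B$ and $v(0)\le C_pK$. Harnack's inequality for $v+C_pK$ now bounds $|v|$, and therefore $|u|$, by a multiple of $K$ in $B_{1/2}$. This proves (8). ∎
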